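\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Mexit}{\mathcal{M}_{exit}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sgn}{\mathrm{sgn}\,}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bt}{\boldsymbol{\tau}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the exit manifold theorem\\ for lattice differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hoffman and Wright that the sum of two stable lattice traveling waves, far apart and moving away from each other, is asymptotically stable in $\ell^\infty$. Over a fixed time interval each half of the lattice feels only one of the waves. Since the supremum norm can be estimated one site at a time, the pair inherits the contraction of the individual waves, and this contraction can be iterated. The only tools are Gronwall's inequality, Duhamel's formula and the spectral radius formula. The resulting bound is linear in the size of the initial perturbation, where the original has a square root.
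\end{abstract}

\section{Introduction}
\subsection{The equation, hypotheses and main results}

Our subject is a pair of separating fronts or pulses in the possibly nonlocal lattice equation
\begin{equation}\label{eq:LDE}
\dot X = LX+G(X)=:F(X),\qquad X\in\X:=\ell^\infty(\Z,\R^n),
\end{equation}
where $L$ is a bounded linear operator that vanishes on constant sequences. We write $\|\cdot\|$ for the norm of $\X$ and $(SX)_j=X_{j-1}$ for the shift. The space $\X_\beta$ has norm $\sup_j(1+e^{\beta j})|X_j|$.

A {\it traveling wave} is a solution $X_j(t)=\phi(j-ct)$ whose profile $\phi$ is continuous and has finite limits at $\pm\infty$. We consider a wave $\phi^-$ on the left and a wave $\phi^+$ on the right. The state between them is normalized to be $\phi^-(+\infty)=\phi^+(-\infty)=0$. The hypotheses are those of Hoffman and Wright \cite{HW}.

\medskip
\noindent{\bf Standing Assumptions.} For some $b>0$ the following hold.
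\begin{itemize}
\item ({\bf H0}) (the nonlinearity) $G(X)_j=g((NX)_j)$, where $g\in C^{1,1}_{loc}(\R^{nJ},\R^n)$, $g(0)=0$ and $N=(N_1,\dots,N_J)$. Each $N_i$ is linear, commutes with $S$, and is bounded on $\X_\beta$ for $|\beta|\le b$.
\item ({\bf H1}) (the waves) Equation \eqref{eq:LDE} has traveling waves $\phi^\pm$ with speeds $c_\pm$, and $\phi^\pm,(\phi^\pm)'\in\X_{\mp b}$.
\item ({\bf H2}) (spectral stability) Let $\Phi^\pm_s(t)$ be the solution operator, from time $0$ to time $t$, of
\[
\dot Y=F'\big(\phi^\pm(\cdot-s-c_\pm t)\big)Y .
\]
On $\X_{\mp b}$, the period map $A^\pm:=S^{-\sgn c_\pm}\,\Phi_0^\pm(1/|c_\pm|)$ has the simple eigenvalue $1$, with eigenvector $(\phi^\pm)'$. The rest of its spectrum lies in the open unit disc.
\end{itemize}

\begin{remark}
Three conventions are tacit in \cite{HW}, and we adopt them too. First, $L$ commutes with $S$ and is bounded on $\X_{\pm b}$. This is used in the proof of \cite[Proposition 3.2]{HW}, where a shift is moved through $F$ and $F$ is estimated in $\X_b$. Second, $c_\pm\ne0$, so that $A^\pm$ is defined, and the period map runs forward in time. The formula printed in \cite{HW} is the one for positive speed. Third, a simple eigenvalue is an isolated point of the spectrum whose spectral projection has rank one. The last two conventions underlie the decay estimate that opens \cite[Section 4]{HW}.
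\end{remark}

Put $\phi^\pm_s:=\phi^\pm(\cdot-s)$ and $\bc:=(c_-,c_+)$. For $\bs=(s_-,s_+)\in\R^2$ let
\[
U(\bs):=\phi^-_{s_-}+\phi^+_{s_+},\qquad |\bs|:=\max\{|s_-|,|s_+|\}.
\]

\begin{theorem}\label{thm:main}
Assume (H0)--(H2) and $c_-<c_+$. There are $a,C>0$, and for every $\eps>0$ there are $\delta_0\in(0,1)$ and $\tau^*>0$, with the following property. Suppose that
\[
\|X_{init}-U(\bt)\|\le\delta<\delta_0,\qquad \tau_+-\tau_-\ge\tau^* .
\]
Then the solution of \eqref{eq:LDE} with $X(0)=X_{init}$ exists for all $t\ge0$, and there is $\bg_*\in\R^2$ with $|\bg_*|<\eps$ such that
\begin{equation}\label{eq:main}
e^{at}\|X(t)-U(\bt+\bc t+\bg_*)\|\le C\big(\delta+e^{-a(\tau_+-\tau_-)}\big),\qquad t\ge0.
\end{equation}
\end{theorem}

The right side of \eqref{eq:main} is at most $C(\sqrt\delta+e^{-a\tau^*})$, so this contains the main theorem of \cite{HW}. As in that paper, it follows that the {\it exit manifold}
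\[
\Mexit:=\{U(\bs): s_+-s_-\ge\tau^*\}
\]
attracts a uniform neighborhood of itself. Here we take the $\tau^*$ and $\delta_0$ that belong to $\eps=1$.

\begin{corollary}\label{cor:exit}
Every solution with $\dist_{\ell^\infty}(X(0),\Mexit)<\delta_0$ satisfies $\dist_{\ell^\infty}(X(t),\Mexit)\le Ce^{-at}$ for $t\ge0$.
\end{corollary}

\begin{remark}
The only earlier proof in this generality that we know of is the one in \cite{HW}. It embeds \eqref{eq:LDE} in a doubled system, as is done for reaction-diffusion equations in \cite{BST,SW,W}, and it uses the moving coordinates and Floquet theory of Chow, Mallet-Paret and Shen \cite{CMS}.

We use no result from these papers, but our ingredients have precedents. The period map comes from \cite{CMS}, and Proposition \ref{prop:floquet} is the standard Floquet estimate for it. Treating each of two diverging waves on its own half-line goes back to Fife and McLeod \cite{FM} for scalar equations. Lin and Schecter \cite{LS} split the domain in this way for parabolic systems. Comparison with the linearization at an end state is a known way to pass from weighted to unweighted estimates; see Ghazaryan, Latushkin and Schecter \cite{GLS}. Iterating an estimate that halves the perturbation in finite time is also standard. De Rijk and van Winden \cite{RW} recently combined it with a Gronwall bound on spatial localization to study planar fronts.
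\end{remark}

Section \ref{sec:strategy} explains the argument and Section \ref{sec:examples} recalls some models. Section \ref{sec:linear} treats the linearization about one wave. Section \ref{sec:step} joins the two waves for a finite time, and Section \ref{sec:proof} iterates.

\subsection{General strategy}\label{sec:strategy}

Write $X(0)=\phi^-_{s_-}+\phi^+_{s_+}+w$. Let $X^\pm$ be the solutions of the same equation \eqref{eq:LDE} with
\[
X^\pm(0)=\phi^\pm_{s_\pm}+w .
\]
Each of them carries one wave and the whole perturbation. Initially $X-X^-$ equals $\phi^+_{s_+}$, which is exponentially small to the left of the midpoint between the waves. By Gronwall's inequality in a weighted norm, the difference stays small there up to any fixed time $T$. Likewise $X$ is close to $X^+$ to the right of the midpoint. So if each wave is stable in $\ell^\infty$, the distance from $X$ to a suitable superposition is halved by a large time $T$. Meanwhile the gap has grown, and we can repeat the step.

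It remains to show that each wave is stable in $\ell^\infty$. This needs an argument, because (H2) concerns weighted spaces, and a perturbation of size $\delta$ that fills the gap has weighted norm far larger than $\delta$. We show that the two halves of (H2), together with $c_-<c_+$, force the state $0$ to be linearly stable in $\ell^\infty$. Duhamel's formula then removes the weights.

\subsection{Examples}\label{sec:examples}

The basic model is the discrete Nagumo equation
\[
\dot u_j=d(u_{j+1}-2u_j+u_{j-1})+u_j(1-u_j)(u_j-\alpha),\qquad 0<\alpha<1 ,
\]
in which a moving front and its mirror image form a separating pair. Convolution models, stacked fronts and the discrete FitzHugh--Nagumo system are discussed in \cite[Section 1.3]{HW}. For the last of these, Hupkes and Sandstede \cite{HS} have since proved the stability of the fast pulses. We do not verify (H1) or (H2) for particular models here. Fronts joined by an unstable state, like those studied in \cite{GH} for a parabolic system, are excluded by Proposition \ref{prop:rest}.

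\section{Decomposition into stable and center directions}\label{sec:linear}

Let $R:=1+\sup|\phi^-|+\sup|\phi^+|$. Multiplying $g$ by a smooth cutoff, we may assume that $Dg$ is bounded and globally Lipschitz, without changing $F$ on the ball $\|X\|\le R$. The hypotheses are unaffected and all solutions are now global. We remove the cutoff in Section \ref{sec:proof}. Constants $C$ depend only on the equation and the two waves. A subscript, as in $C_T$, marks a further dependence.

We center the weights at an arbitrary $s\in\R$ by setting
\[
\|Y\|_{\pm,s}:=\sup_j\big(1+e^{\mp b(j-s)}\big)|Y_j| .
\]
These are norms on $\X_{\mp b}$, and
\begin{equation}\label{eq:norms}
\|Y\|\le\|Y\|_{\pm,s}\le e^{b|s-r|}\|Y\|_{\pm,r},\qquad \|SY\|_{\pm,s+1}=\|Y\|_{\pm,s}.
\end{equation}
Let $\|\cdot\|_*$ stand for any one of them or for $\|\cdot\|$. Since $L$ and $N$ commute with $S$, \eqref{eq:norms} shows that they are bounded uniformly over all these norms. Now $F'(X)Y=LY+Dg(NX)NY$, where $Dg(NX)$ acts site by site. Hence a single constant $M$ gives
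\begin{equation}\label{eq:F}
\|F'(X)Y\|_*\le M\|Y\|_*,\qquad \|(F'(X)-F'(\tilde X))Y\|_*\le M\|X-\tilde X\|_*\|Y\| .
\end{equation}
The difference of two solutions $X,\tilde X$ of \eqref{eq:LDE} solves a linear equation whose coefficient is an average of values of $F'$. So Gronwall's inequality yields, for all real $t$,
\begin{equation}\label{eq:gronwall}
\|X(t)-\tilde X(t)\|_*\le e^{M|t|}\|X(0)-\tilde X(0)\|_*,\qquad \|\Phi^\pm_s(t)Y\|_*\le e^{M|t|}\|Y\|_* .
\end{equation}

In statements that hold for each wave separately we drop the sign, writing $c$, $\phi_s$, $\Phi_s$, $\|\cdot\|_s$ and so on. Let $\psi_s:=\partial_s\phi_s=F(\phi_s)/c$. For all $s,\gamma\in\R$,
\begin{equation}\label{eq:profile}
\|\phi_s\|_s+\|\psi_s\|_s\le C,\qquad \|\phi_{s+\gamma}-\phi_s-\gamma\psi_s\|\le C\gamma^2 .
\end{equation}
Indeed, $\|\phi_s\|_s$ has period one in $s$, and it is bounded on $[0,1]$ by (H1) and \eqref{eq:gronwall} with $\tilde X=0$. Then \eqref{eq:F} bounds $\|\psi_s\|_s$ and $\|\partial_s\psi_s\|=\|F'(\phi_s)\psi_s\|/|c|$. We also have the identities
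\begin{equation}\label{eq:cocycle}
\Phi_s(r+t)=\Phi_{s+cr}(t)\Phi_s(r),\quad \Phi_{s+1}(t)=S\Phi_s(t)S^{-1},\quad \Phi_s(t)\psi_s=\psi_{s+ct}.
\end{equation}

\begin{proposition}\label{prop:floquet}
There are $\lambda>0$ and linear functionals $\nu_s$, piecewise continuous in $s$, such that for all $s\in\R$ and $t\ge0$,
\[
|\nu_sY|\le C\|Y\|_s,\qquad \|\Phi_s(t)Y-(\nu_sY)\psi_{s+ct}\|_{s+ct}\le Ce^{-\lambda t}\|Y\|_s .
\]
In particular, $\|\Phi_s(t)Y\|_{s+ct}\le C\|Y\|_s$.
\end{proposition}

\begin{proof}
Let $h=1/|c|$ and $\sigma=\sgn c$. The spectral projection of $A$ at $1$ has the form $Y\mapsto(\nu Y)\psi_0$. By (H2) and the spectral radius formula, there is $\lambda>0$ with
\[
\|A^kY-(\nu Y)\psi_0\|_0\le Ce^{-\lambda kh}\|Y\|_0,\qquad k=0,1,2,\dots
\]
By shift invariance it suffices to treat $s=cr$ with $0\le r<h$. Write $r+t=kh+u$ with $k$ an integer and $0\le u<h$. By \eqref{eq:cocycle},
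\[
\Phi_s(t)=\big[S^{\sigma k}\Phi_0(u)\big]\,A^k\,\Phi_s(-r).
\]
By \eqref{eq:norms} and \eqref{eq:gronwall}, the right factor is uniformly bounded from $\|\cdot\|_s$ to $\|\cdot\|_0$, and the bracket is uniformly bounded from $\|\cdot\|_0$ to $\|\cdot\|_{s+ct}$. The bracket sends $\psi_0$ to $\psi_{s+ct}$, and $kh\ge t-h$. So $\nu_s:=\nu\circ\Phi_s(-r)$ has the stated properties.
\end{proof}

Next we compare $\Phi_s(t)$ with $E(t):=e^{tF'(0)}$, the linearized flow at the state between the waves. For $w\in\X$, the difference $Z=\Phi_s(t)w-E(t)w$ solves $\dot Z=F'(\phi_{s+ct})Z+f(t)$ with $Z(0)=0$, where
\[
f(t):=\big(F'(\phi_{s+ct})-F'(0)\big)E(t)w .
\]
Duhamel's formula, \eqref{eq:F} and \eqref{eq:profile} give
\begin{equation}\label{eq:duhamel}
\Phi_s(t)w=E(t)w+\int_0^t\Phi_{s+cr}(t-r)f(r)\,dr,\qquad \|f(r)\|_{s+cr}\le C\|E(r)w\| .
\end{equation}
Thus $f$ lies in the weighted space even when $w$ does not. We use \eqref{eq:duhamel} twice, first to estimate $E$ and then to estimate $\Phi_s$.

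\begin{proposition}\label{prop:rest}
Let $\kappa:=b(c_+-c_-)/2$. Then $\|E(t)w\|\le Ce^{-\kappa t}\|w\|$ for all $w\in\X$ and $t\ge0$.
\end{proposition}

\begin{proof}
Let $\|w\|\le1$, and fix a time $t$ and a site $j$. Put $m:=j-(c_-+c_+)t/2$. Split $w=w^-+w^+$, where $w^-$ is the restriction of $w$ to the sites $i\le m$.

For $s\le m$ we have $\|w^-\|_{-,s}\le2e^{b(m-s)}$. Apply \eqref{eq:duhamel} to $w^-$ and the wave $\phi^-$. By Proposition \ref{prop:floquet}, in the norm $\|\cdot\|_{-,s+c_-t}$ the left side is at most $Ce^{b(m-s)}$ and the integral is at most $C_t$, independently of $s$. Looking at site $j$, we find
\[
e^{b(j-s-c_-t)}\,|(E(t)w^-)_j|\le Ce^{b(m-s)}+C_t .
\]
Multiply by $e^{b(s-m)}$ and let $s\to-\infty$. Since $b(j-m-c_-t)=\kappa t$, this gives $|(E(t)w^-)_j|\le Ce^{-\kappa t}$.

For $s\ge m$ we have $\|w^+\|_{+,s}\le2e^{b(s-m)}$, and the wave $\phi^+$ gives in the same way
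\[
e^{b(s+c_+t-j)}\,|(E(t)w^+)_j|\le Ce^{b(s-m)}+C_t .
\]
Since $b(m+c_+t-j)=\kappa t$, letting $s\to+\infty$ gives $|(E(t)w^+)_j|\le Ce^{-\kappa t}$. Add the two bounds and take the supremum over $j$.
\end{proof}

\begin{proposition}\label{prop:unweighted}
There are $K,\mu>0$ and linear functionals $\Gamma_s$ on $\X$ such that for all $w\in\X$, $s\in\R$ and $t\ge0$,
\[
|\Gamma_sw|\le K\|w\|,\qquad \|\Phi_s(t)w-(\Gamma_sw)\psi_{s+ct}\|\le Ke^{-\mu t}\|w\| .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:rest}, the forcing in \eqref{eq:duhamel} satisfies $\|f(r)\|_{s+cr}\le Ce^{-\kappa r}\|w\|$. Hence $\Gamma_sw:=\int_0^\infty\nu_{s+cr}f(r)\,dr$ is at most $C\|w\|$ in absolute value, and
\begin{align*}
\Phi_s(t)w-(\Gamma_sw)\psi_{s+ct}={}&E(t)w-\psi_{s+ct}\int_t^\infty\nu_{s+cr}f(r)\,dr\\
&+\int_0^t\Big[\Phi_{s+cr}(t-r)f(r)-\big(\nu_{s+cr}f(r)\big)\psi_{s+ct}\Big]dr .
\end{align*}
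The first two terms on the right have norm at most $Ce^{-\kappa t}\|w\|$. By Proposition \ref{prop:floquet}, the last integrand has norm at most $Ce^{-\lambda(t-r)}e^{-\kappa r}\|w\|$. So any positive $\mu<\min\{\lambda,\kappa\}$ works.
\end{proof}

From now on $K$ and $\mu$ are fixed so as to serve both waves.

\section{The estimate on a finite time interval}\label{sec:step}

The whole nonlinear interaction is handled by the following statement.

\begin{proposition}\label{prop:step}
Let $T>0$ and $0<\eta\le1$. Suppose that $X$ solves \eqref{eq:LDE} and that
\begin{equation}\label{eq:close}
\|X(0)-U(\bs)\|\le\eta,\qquad e^{-b(s_+-s_-)/4}\le\eta .
\end{equation}
Then there is $\bg\in\R^2$ with $|\bg|\le K\eta$ such that
\begin{equation}\label{eq:step}
\|X(t)-U(\bs+\bc t+\bg)\|\le Ke^{-\mu t}\eta+C_T\eta^2,\qquad 0\le t\le T .
\end{equation}
\end{proposition}

\begin{proof}
Put $w:=X(0)-U(\bs)$ and $\gamma_\pm:=\Gamma^\pm_{s_\pm}w$, and abbreviate $q_\pm:=s_\pm+c_\pm t+\gamma_\pm$. Let $X^\pm$ solve \eqref{eq:LDE} with $X^\pm(0)=\phi^\pm_{s_\pm}+w$.

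Consider one wave, and let $V(t):=X^\pm(t)-\phi_{s+ct}$. By \eqref{eq:gronwall}, $\|V\|\le e^{MT}\eta$ on $[0,T]$. By \eqref{eq:F}, $\|\dot V-F'(\phi_{s+ct})V\|\le M\|V\|^2$. So Duhamel's formula gives $\|V(t)-\Phi_s(t)w\|\le C_T\eta^2$. Together with Proposition \ref{prop:unweighted} and the Taylor estimate in \eqref{eq:profile}, this yields
\begin{equation}\label{eq:single}
\|X^\pm(t)-\phi^\pm_{q_\pm}\|\le Ke^{-\mu t}\eta+C_T\eta^2 .
\end{equation}

Now write
\[
X(t)-U(\bs+\bc t+\bg)=\big[X^-(t)-\phi^-_{q_-}\big]+\big[X(t)-X^-(t)-\phi^+_{q_+}\big].
\]
The first bracket is bounded by \eqref{eq:single}. For the second, note that $X(0)-X^-(0)=\phi^+_{s_+}$ and $|q_+-s_+|\le|c_+|T+K$. Thus \eqref{eq:norms}, \eqref{eq:gronwall} and \eqref{eq:profile} give
\[
\|X(t)-X^-(t)\|_{+,s_+}+\|\phi^+_{q_+}\|_{+,s_+}\le C_T .
\]
At a site $j\le(s_-+s_+)/2$, the weight in this norm is at least $e^{b(s_+-s_-)/2}\ge\eta^{-2}$. So the second bracket is at most $C_T\eta^2$ there, which proves the bound in \eqref{eq:step} at these sites. Exchanging the roles of the two waves proves it at the sites $j\ge(s_-+s_+)/2$.
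\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Fix $T$ so large that
\[
Ke^{-\mu T}\le\tfrac14,\qquad e^{-b((c_+-c_-)T-1)/4}\le\tfrac12 ,
\]
and let $a:=\min\{b/4,(\log2)/T\}$. Given $\eps$, choose $\bar\eta\in(0,1]$ with $C_T\bar\eta\le\frac14$ and $2K\bar\eta<\min\{1,\eps\}$, where $C_T$ is the constant in \eqref{eq:step}. Define $\delta_0$ and $\tau^*$ by $\delta_0=e^{-b\tau^*/4}=\bar\eta/2$. For data as in the theorem,
\[
\eta:=\delta+e^{-b(\tau_+-\tau_-)/4}\le\bar\eta .
\]

Let $\eta_k:=2^{-k}\eta$. We construct positions $\bs^k$ such that
\begin{equation}\label{eq:induction}
\|X(kT)-U(\bs^k)\|\le\eta_k,\qquad e^{-b(s^k_+-s^k_-)/4}\le\eta_k .
\end{equation}
Start with $\bs^0=\bt$. Given $\bs^k$, Proposition \ref{prop:step} applied to $X(kT+\cdot)$ provides $\bg^k$ with $|\bg^k|\le K\eta_k$. Set $\bs^{k+1}:=\bs^k+\bc T+\bg^k$. By \eqref{eq:step}, the new error is at most $\eta_k/4+\eta_k/4=\eta_{k+1}$. The gap has grown by at least $(c_+-c_-)T-1$, so the second inequality in \eqref{eq:induction} also holds for $k+1$.

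Let $\bg_*:=\sum_{k\ge0}\bg^k$, so that $|\bg_*|\le2K\eta<\eps$. For $kT\le t\le(k+1)T$, the point
\[
\bs^k+\bc(t-kT)+\bg^k=\bt+\bc t+\sum_{i\le k}\bg^i
\]
lies within $K\eta_k$ of $\bt+\bc t+\bg_*$. The map $U$ is Lipschitz by \eqref{eq:profile}, so \eqref{eq:step} gives
\[
\|X(t)-U(\bt+\bc t+\bg_*)\|\le C\eta_k\le2C\eta\,e^{-at},
\]
with $C$ independent of $\bar\eta$. Since $a\le b/4$, this proves \eqref{eq:main}.

Finally, we may also require $2C\bar\eta\le1$. Then $\|X(t)\|\le R$ for all $t\ge0$, so $X$ is the solution of the original equation, without the cutoff.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exit}]
Apply the theorem with $\eps=1$ at a point $U(\bt)\in\Mexit$ whose distance from $X(0)$ is less than $\delta_0$. Once $(c_+-c_-)t\ge2$, the point $U(\bt+\bc t+\bg_*)$ belongs to $\Mexit$, and \eqref{eq:main} gives the claim. Earlier times are covered by enlarging $C$, since $X(t)$ and $\Mexit$ lie in the ball of radius $R$.
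\end{proof}

\end{document}
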